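\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}\def\XX{\mathbb{X}}
\def\D{\mathcal{D}}\def\sli{\mathcal{P}}\def\Fill{\mathcal{F}}\def\U{\mathcal{U}}
\def\surf{\mathbf{S}}\def\TT{\mathbf{T}}\def\bA{\mathbf{A}}\def\ii{\mathbf{i}}
\def\GL{\widetilde{\operatorname{GL}}{}^+_2(\RR)}
\def\Hom{\operatorname{Hom}}\def\QStab{\operatorname{QStab}}
\def\Aff{\operatorname{Aff}}\def\Per{\operatorname{Per}}
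\def\Pol{\operatorname{Pol}}\def\dev{\operatorname{dev}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{$q$-Stability conditions via affine cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the categorical side, we replace the parameter $q$ of Ikeda--Qiu by a representation of a surface group, centrally extended, in $\GL$. All these groups act on one triangulated category $\D$, a union of derived categories of type $A$.

On the geometric side, we prove that the resulting $q$-stability conditions on $\D$ are exactly the closed surfaces glued from triangles by affine maps. The genus, the cone angles and the holonomy are arbitrary, and the classification covers all connected components. As the parameter varies, the $q$-stability conditions form a contractible manifold.

In particular, the Teichm\"uller spaces of pointed curves and the strata of $k$-differentials of finite area are moduli spaces of $q$-stability conditions. In genus zero the central charges are the hypergeometric periods of Deligne--Mostow and Thurston.

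\vskip .3cm
{\parindent=0pt \it Key words:}
$q$-stability conditions, flat cone surfaces, affine structures, Teichm\"uller spaces, twisted periods
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section*{Introduction}

\subsection{Flat surfaces as stability conditions}
Several spaces of stability conditions \cite{B} are known to be moduli spaces of flat surfaces, with saddle connections as stable objects and periods as central charges. There are two lines of results.
\begin{itemize}
\item Bridgeland--Smith \cite{BS} treat Calabi-Yau-3 categories and quadratic differentials with simple zeroes. For differentials without higher order poles see \cite{H}, and for zeroes of higher order see \cite{BMQS,CHQ}.
\item Haiden--Katzarkov--Kontsevich \cite{HKK} treat topological Fukaya categories. Their flat surfaces fill a union of components of the stability space. Takeda \cite{Ta} shows that there are no other components when the surface is fully stopped.
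\end{itemize}
In all these works the linear holonomy is $\pm1$. Ikeda--Qiu \cite{IQ1,IQ2} found a way past this restriction. They impose the equation
\begin{equation}\label{eq:IQ}
\XX(\sigma)=s\cdot\sigma
\end{equation}
for an auto-equivalence $\XX$ and a complex number $s$, cf.\ \cite{To}. For large $\Re(s)$ they match components of the space of solutions with multi-valued differentials that have higher order poles and zeroes of the form $z^{s-2}\,dz^2$.

The classical flat surfaces with non-trivial holonomy lie outside this picture. They include Veech's closed flat cone surfaces \cite{V}, Thurston's polyhedra \cite{Th}, $k$-differentials of finite area, doubles of billiard tables and dilation surfaces \cite{ABW}. They have no higher order poles, their cone angles vary from point to point, and their holonomy need not be cyclic. We show that they are stability conditions too, and we prove the converse.

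\subsection{The non-commutative $q$-deformation}
Let $\surf$ be a closed oriented surface of genus $g$ with a set $\Delta$ of $n\ge1$ marked points, where $2g-2+n>0$. Let $\Gamma$ be the fundamental group of the unit tangent bundle of $\surf\setminus\Delta$. It acts on a triangulated category $\D$ whose indecomposable objects are the graded arcs in the universal cover of $\surf\setminus\Delta$. The category $\D$ is the same for all $g$ and $n$.

We replace \eqref{eq:IQ} by the requirement that each $\gamma\in\Gamma$ act on $\sigma$ through $\rho(\gamma)$, for a homomorphism
\[
\rho\colon\Gamma\longrightarrow\GL.
\]
Write $\QStab(\surf,\Delta)$ for the space of such pairs $(\sigma,\rho)$ (Definition~\ref{def:q}). The only finiteness condition imposed on $\sigma$ is the existence of Jordan--H\"older filtrations.

Write $\Aff(\surf,\Delta)$ for the set of framed affine cone surfaces (Definition~\ref{def:aff}). These are glued from finitely many plane triangles, with vertices at $\Delta$, by real affine maps.

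\begin{thm}\label{thm:1}
There is a canonical bijection
\[
\Xi\colon\Aff(\surf,\Delta)\xrightarrow{\ \cong\ }\QStab(\surf,\Delta).
\]
It takes holonomy to $\rho$, periods to central charges, saddle connections to stable objects, and geodesics to Harder--Narasimhan filtrations. The map $(\sigma,\rho)\mapsto(Z,\rho)$ is a local homeomorphism to the space of pairs in which $Z$ is $\rho$-equivariant.
\end{thm}

The construction of $\Xi$ follows the method of \cite{HKK}. The main point is surjectivity. A deformation argument would reach only some components, so we build the surface directly from $\sigma$. The mass is a metric on the set of cusps, and resolving a crossing of two stable arcs makes them strictly shorter. This forces the existence of an invariant triangulation by stable arcs.

\subsection{Contractibility and Teichm\"uller spaces}
Components of stability spaces were long expected to be contractible. Chen--Huang--Qiu--Yu \cite{CHQY} found counterexamples that come from surfaces. In our setting the expectation holds in every genus, provided that the parameter moves together with the stability condition.

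\begin{thm}\label{thm:2}
$\QStab(\surf,\Delta)$ is a contractible manifold of real dimension $12g+6n-8$. The subspace on which $\rho$ takes values in $\CC\subset\GL$ is a contractible complex manifold of dimension $4g+2n-3$.
\end{thm}

In particular the spaces for different $\rho$ glue to a manifold. This is the analogue of the gluing in the $s$-direction, which is conjectured in \cite{IQ1} and obtained for genus zero in \cite{IQ2}.

When $\rho$ is real, the surfaces are flat cone surfaces. Troyanov's theorem then turns the usual analogy between stability spaces and Teichm\"uller spaces into an identification.

\begin{thm}\label{thm:3}
Let $\mathbf{s}=(s_p)_{p\in\Delta}$ be positive numbers with $\sum(s_p-2)=4g-4$. Let $\QStab_{\mathbf{s}}$ consist of the pairs $(\sigma,\rho)$ such that $\rho$ is real and sends the loop at $p$ to $s_p$. Then
\[
\QStab_{\mathbf{s}}/\CC\;\cong\;\mathcal{T}_{g,n}.
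\]
For $g=0$ this is a biholomorphism, and the central charges are the twisted periods $c\int\prod_p(z-z_p)^{s_p/2-1}dz$.
\end{thm}

These results have the following limits. The category $\D$ plays the role of the topological Fukaya category $\D_\infty$ of \cite{IQ2}, not of its Calabi-Yau-$\XX$ completion. We do not construct Calabi-Yau-$\XX$ categories for closed surfaces, and we do not address the conjecture of \cite{IQ2} on almost Frobenius structures.

\subsection{Content}
All categories are linear over a field $\mathbf{k}$.
\begin{itemize}
\item In Part~\ref{part:cat}, we define $\D$ and its $q$-stability conditions (Section~\ref{sec:D}) and construct stable triangulations (Section~\ref{sec:tri}).
\item In Part~\ref{part:geo}, we define affine cone surfaces (Section~\ref{sec:aff}) and prove Theorem~\ref{thm:1} (Section~\ref{sec:main}).
\item In Part~\ref{part:app}, we prove Theorem~\ref{thm:2} (Section~\ref{sec:con}) and Theorem~\ref{thm:3} (Section~\ref{sec:T}).
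\end{itemize}

\part{Categorical Part}\label{part:cat}

\section{$q$-Stability conditions for surface groups}\label{sec:D}

\subsection{The category}
Let $\D$ be the bounded homotopy category of the additive closure of the $\mathbf{k}$-linearized ordered set $\QQ\cap(0,1)$. Put $\Pi=\QQ/\ZZ$, ordered anticlockwise on a circle. Then $\D$ is the union of full subcategories $\D_F\cong\D^b(A_{|F|-1})$, indexed by the finite subsets $F\subset\Pi$.

By the standard description of $\D^b(A_m)$, the indecomposable objects are
\[
M(a,b),\qquad a,b\in\QQ,\quad a<b<a+1.
\]
For $0\le a<b<1$ this is the interval module supported on $(a,b]$. Set $M(a,a)=M(a,a+1)=0$. We use only the following properties.
\begin{itemize}
\item[(D1)] $M(a,b)[1]=M(b,a+1)$.
\item[(D2)] $\Hom(M(c,d),M(a,b))$ is $\mathbf{k}$ if $c\le a<d\le b<c+1$, and is zero otherwise.
\item[(D3)] The cone of a non-zero map $M(c,d)\to M(a,b)$ is $M(a,c+1)\oplus M(d,b)$.
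\item[(D4)] $K(\D)$ is the group of divisors of degree zero on $\Pi$, with $[M(a,b)]=[b]-[a]$.
\end{itemize}
Thus indecomposables up to shift are \emph{chords}, i.e., pairs of distinct points of $\Pi$. Two chords \emph{cross} if their endpoints are distinct and alternate. We use the same letter for a point of $\QQ$ and its image in $\Pi$.

Equivalently, $\D$ is the homotopy category of matrix factorizations of the canonical map $a\to a+1$ over the linearized ordered set $\QQ$, cf.\ \cite{IT,DK}. Hence each order automorphism $\gamma$ of $\QQ$ that commutes with $\tau\colon a\mapsto a+1$ acts on $\D$, sending $M(a,b)$ to $M(\gamma a,\gamma b)$.

\subsection{Surface groups}
Give $\surf\setminus\Delta$ a complete hyperbolic metric of finite area, with universal cover $\HH$. The cusps form a countable dense subset of the circle $\partial\HH$. By Cantor's theorem we may identify this cyclically ordered set with $\Pi$. The group $\Gamma$ consists of all lifts to $\QQ$ of the deck transformations:
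\[
1\to\langle\tau\rangle\to\Gamma\to\pi_1(\surf\setminus\Delta)\to1.
\]
An \emph{arc system} is a $\Gamma$-invariant set of chords no two of which cross. Equivalently, it is a set of disjoint simple geodesic arcs between the punctures. Every arc system extends to an ideal \emph{triangulation}, so it has at most $6g-6+3n$ orbits.

An arc system is \emph{filling} if it is connected as a graph with vertex set $\Pi$. This means that it cuts $\surf\setminus\Delta$ into discs. Indeed, an essential closed curve that misses the arcs lifts to a line that separates $\Pi$. So the faces in $\HH$ of a filling system are finite polygons with trivial stabilizers in $\pi_1(\surf\setminus\Delta)$.

\subsection{$q$-Stability conditions}
A \emph{stability condition} $\sigma=(Z,\sli)$ on $\D$ is a central charge with a compatible slicing, as in \cite[Def.~1.1]{B}. We always require that each abelian category $\sli(\varphi)$ have finite length. So every object $E$ has a finite multi-set of \emph{stable factors}. Their extreme phases are denoted by $\varphi^\pm(E)$.

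Stable objects are indecomposable, and we write $\varphi(a,b)$ for the phase of a stable $M(a,b)$. A non-zero map between non-isomorphic stable objects strictly increases the phase.

An element of $\GL$ is a pair $(T,f)$. Here $T$ is an orientation preserving $\RR$-linear automorphism of $\CC$, and $f\colon\RR\to\RR$ is increasing, with $f(\varphi+1)=f(\varphi)+1$ and $Te^{\ii\pi\varphi}\in\RR_{>0}\,e^{\ii\pi f(\varphi)}$. We embed $\CC$ by $s\mapsto(e^{\ii\pi s},\ \varphi\mapsto\varphi+\Re s)$.

\begin{definition}\label{def:q}
A \emph{$q$-stability condition} for $(\surf,\Delta)$ is a stability condition $\sigma$ on $\D$ together with a homomorphism $\rho\colon\Gamma\to\GL$, $\gamma\mapsto(T_\gamma,f_\gamma)$, such that
\begin{equation}\label{eq:q}
Z(\gamma E)=T_\gamma Z(E),\qquad \gamma\,\sli(\varphi)=\sli(f_\gamma(\varphi)).
\end{equation}
They form a set $\QStab(\surf,\Delta)$. We give it the coarsest topology for which $\rho(\gamma)$, $Z(E)$ and $\varphi^\pm(E)$ are continuous for all $\gamma$ and all $E\neq0$.
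\end{definition}

If $\rho(\gamma)=s\in\CC$, then \eqref{eq:q} is equation \eqref{eq:IQ} for $\XX=\gamma$. By (D1) we always have $\rho(\tau)=2$.

Let $\Per$ be the space of pairs $(Z,\rho)$ with $\rho(\tau)=2$ that satisfy the first equation in \eqref{eq:q}, with the topology of pointwise convergence. Such a pair is determined by the values of $\rho$ on generators of $\Gamma$ and of $Z$ on finitely many edges of a triangulation.

\section{Stable triangulations}\label{sec:tri}

Fix a stability condition $\sigma$ on $\D$. The group $\Gamma$ enters only in Section~\ref{sec:exist}.

\subsection{The mass metric}
The \emph{mass} $m(E)$ is the sum of $|Z(A)|$ over the stable factors $A$ of $E$. The first statement below is due to Ikeda \cite{I}.

\begin{lemma}\label{lem:mass}
For an exact triangle $A\xrightarrow{u}B\to C$ we have $m(C)\le m(A)+m(B)$. The inequality is strict if $u\ne0$ and $A,B$ are stable with $\varphi(A)<\varphi(B)<\varphi(A)+1$.
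\end{lemma}
\begin{proof}
The function $r_\theta=\Im(e^{-\ii\pi\theta}Z)$ is additive and non-negative on the heart $\sli(\theta,\theta+1]$. Let $N_\theta(E)$ be the sum of its values on the cohomology objects of $E$ for this heart. Equivalently, $N_\theta(E)$ is the sum of $|r_\theta|$ over the stable factors of $E$. Hence
\[
m(E)=\frac{\pi}{2}\int_0^1N_\theta(E)\,d\theta .
\]
The long exact sequence gives $N_\theta(C)\le N_\theta(A)+N_\theta(B)$.

In the second situation take $\varphi(B)-1<\theta<\varphi(A)$. Then $u$ is a map in the heart. Its image $I$ is a non-zero subobject of $B$, so its phases lie in $(\theta,\theta+1)$ and $r_\theta(I)>0$. The claim follows from $N_\theta(C)=N_\theta(A)+N_\theta(B)-2r_\theta(I)$.
\end{proof}

For $x,y\in\Pi$ let $m(x,y)$ be the mass of the chord $xy$, with $m(x,x)=0$. For $a<b<c<a+1$, (D3) gives an exact triangle
\begin{equation}\label{eq:tri}
M(a,b)\to M(a,c)\to M(b,c).
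\end{equation}
Applying Lemma~\ref{lem:mass} to its rotations, we see that $m$ is a metric on $\Pi$.

Suppose that $M(c,d)$ and $M(a,b)$ are stable, with $c<a<d<b<c+1$. By (D2) there are non-zero maps $M(c,d)\to M(a,b)$ and $M(a,b)\to M(c,d)[1]$. So
\begin{equation}\label{eq:phase}
\varphi(c,d)<\varphi(a,b)<\varphi(c,d)+1.
\end{equation}
By (D3), the cones of these two maps are the two resolutions of the crossing. Therefore Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:res}
m(x,z)+m(y,w)<m(x,y)+m(z,w)\qquad\text{if $xy$ and $zw$ are stable and cross.}
\end{equation}

\begin{lemma}\label{lem:walk}
The stable factors of $M(a,b)$ can be ordered so that their chords form a walk from $a$ to $b$.
\end{lemma}
\begin{proof}
Let $M(c,d)$ be a stable subobject of the first Harder--Narasimhan factor. The map $M(c,d)\to M(a,b)$ is non-zero, and its cone carries the remaining stable factors. By (D3) and induction, these form a walk from $a$ to $c$ and a walk from $d$ to $b$.
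\end{proof}

We fix such an ordering and call it \emph{the walk} of $ab$. Its length is $m(a,b)$, so each of its subwalks realizes the distance between its ends.

\begin{lemma}\label{lem:cross}\
\begin{enumerate}
\item If $a,b,c,d\in\Pi$ are distinct and in cyclic order, then
\[m(a,b)+m(c,d)\le m(a,c)+m(b,d).\]
\item If two chords do not cross, then no stable factor of the one crosses a stable factor of the other. This includes the case of equal chords.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Draw chords as straight segments in a disc. The walks of $ac$ and $bd$ must meet. If they share a vertex, use the triangle inequality. Otherwise a step $x\to y$ of the first crosses a step $z\to w$ of the second. By \eqref{eq:res}, the routes $a\to x\to z\to b$ and $c\to y\to w\to d$ have total length less than $m(a,c)+m(b,d)$.

(2) Name the chords $ab$ and $cd$ so that either $b=c$, or $a,b,c,d$ are distinct and in cyclic order. In both cases $m(a,b)+m(c,d)\le m(a,c)+m(b,d)$. Suppose that a step $x\to y$ of the walk of $ab$ crosses a step $z\to w$ of the walk of $cd$. By \eqref{eq:res}, the routes $a\to x\to z\to c$ and $b\to y\to w\to d$ have total length less than $m(a,b)+m(c,d)$. This is a contradiction.
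\end{proof}

\subsection{Existence of stable triangulations}\label{sec:exist}
Now let $(\sigma,\rho)$ be a $q$-stability condition. The metric $m$ need not be $\Gamma$-invariant, but $\Gamma$ respects stable factors. For an arc system $\bA$, let $r_\sigma(\bA)$ be the set of stable factors of its chords. Lemmas~\ref{lem:walk} and~\ref{lem:cross} give the following.

\begin{corollary}\label{cor:r}
$r_\sigma(\bA)$ is an arc system of stable chords, and it is filling if $\bA$ is. The map $r_\sigma$ preserves inclusions and fixes the systems of stable chords.
\end{corollary}

\begin{theorem}\label{thm:tri}
For every $q$-stability condition there is a triangulation of $(\surf,\Delta)$ whose edges are stable. In each of its triangles $a<b<c<a+1$ we have
\begin{equation}\label{eq:ang}
0<\varphi(a,c)-\varphi(a,b)<1.
\end{equation}
\end{theorem}
\begin{proof}
Applying $r_\sigma$ to any triangulation gives a filling system of stable chords. Enlarge it to a maximal system $\bA$ of stable chords.

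Consider a face of $\bA$ with $k\ge3$ vertices, lifted to an increasing sequence $(v_i)$ with $v_{i+k}=v_i+1$. Define its angles by
\[
\alpha_i=\varphi(v_i,v_{i-1}+1)-\varphi(v_i,v_{i+1})=1+\varphi(v_{i-1},v_i)-\varphi(v_i,v_{i+1}).
\]
They are positive by (D2), and their sum is $k-2$. For $k=3$ this gives \eqref{eq:ang}.

Suppose that $k\ge4$. At least three angles are less than $1$, so two such angles occur at non-adjacent vertices. Let $L$ be the perimeter of the face and put $\ell_i=m(v_{i-1},v_i)+m(v_i,v_{i+1})$. We claim that
\[
\alpha_i<1\quad\Longrightarrow\quad \ell_i>L/2 .
\]
This cannot hold at two non-adjacent vertices, so the claim finishes the proof.

Adding the orbit of the diagonal $v_{i+1}v_{i-1}$ to $\bA$ gives an arc system. By Corollary~\ref{cor:r} and maximality, the walk of this diagonal runs in $\bA$. If $\alpha_i<1$, the strict inequality in Lemma~\ref{lem:mass} gives $m(v_{i+1},v_{i-1})<\ell_i$. So the walk avoids $v_i$.

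No chord of $\bA$ crosses a diagonal $v_iv_j$. Hence the walk visits $v_{i+1},v_{i+2},\dots,v_{i+k-1}$ in turn, and its length is at least $L-\ell_i$. Thus $L-\ell_i<\ell_i$, as claimed.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:uni}
Let $\sigma,\sigma'$ be stability conditions on $\D$ with the same central charge. Suppose that the edges of a triangulation are stable for both, with the same phases. Then $\sigma=\sigma'$. The same holds on $\D_F$, for a triangulation of the polygon with vertex set $F$.
\end{lemma}
\begin{proof}
As above, \eqref{eq:ang} holds in every triangle. We first show that
\begin{equation}\label{eq:near}
\sli(\varphi)\subset\sli'(\varphi-1,\varphi+1).
\end{equation}
Let $M(a,b)$ be $\sigma$-stable of phase $\varphi$, and assume that it is not an edge. Let $M(l_j,r_j)$, $1\le j\le t$, be the edges that it crosses, in order from $a$ to $b$, with $a<l_j<b<r_j<a+1$. By \eqref{eq:phase}, both $M(l_j,r_j)$ and $M(l_j,r_j)[-1]$ have phase in $(\varphi-1,\varphi+1)$. So do $M(a,l_1)$ and $M(l_t,b)$, by \eqref{eq:ang} and the inequalities
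\[
\varphi(a,l_1)<\varphi<\varphi(a,r_1),\qquad \varphi(r_t-1,b)<\varphi<\varphi(l_t,b).
\]
By \eqref{eq:tri}, the category $\sli'(\varphi-1,\varphi+1)$ contains $M(a,l_j)$ if and only if it contains $M(a,r_j)$. Consecutive crossed edges share an endpoint. So it contains $M(a,l_t)$, and hence $M(a,b)$. This proves \eqref{eq:near}, and the same holds with $\sigma,\sigma'$ exchanged.

Now argue as in \cite[Lemma~6.4]{B}. Suppose that $E\in\sli(\varphi)$ is not in $\sli'(\varphi)$. By \eqref{eq:near} and the equality of the charges, there is a triangle $A\to E\to B$ with $0\ne A\in\sli'(\varphi,\varphi+1)$ and $B\in\sli'(\le\varphi)$. We have $A\in\sli(>\varphi-1)$ and $\Im(e^{-\ii\pi\varphi}Z(A))>0$. So there is a non-zero map $C\to A$ with $C\in\sli(>\varphi)$. But $C$ has no maps to $E$, nor to $B[-1]\in\sli(<\varphi)$. This is a contradiction.
\end{proof}

\part{Geometric Part}\label{part:geo}

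\section{Affine cone surfaces}\label{sec:aff}

\subsection{Developing maps}
A \emph{developing map} is a map $\dev\colon\HH\cup\Pi\to\CC$ with the following properties.
\begin{itemize}
\item For some topological ideal triangulation $\TT$ of $(\surf,\Delta)$, it sends each lifted closed triangle onto a plane triangle by an orientation preserving homeomorphism.
\item For each deck transformation $\gamma$ we have $\dev\circ\gamma=A_\gamma\circ\dev$, with $A_\gamma$ real affine.
\end{itemize}
The triangulation is not part of the data. We identify developing maps that differ by a translation of $\CC$ or an isotopy of $(\surf,\Delta)$. By the Alexander method, $\dev$ is then determined by $\TT$ and the values on $\Pi$.

A \emph{saddle connection} is a path between two cusps, with interior in $\HH$, that develops to a straight segment. This notion is $\Gamma$-invariant.

Pull back the Euclidean metric by $\dev$. A \emph{polygon} is a finite union of triangles connected along edges. It is a CAT(0) disc, because it is glued from triangles along a tree. So two cusps are joined by a unique geodesic. This geodesic lies in any polygon containing both cusps. It is a simple chain of saddle connections that meet at angles at least $\pi$. In particular a saddle connection is determined by its chord, and two distinct ones meet in $\HH$ exactly when their chords cross.

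\subsection{Gradings and holonomy}

\begin{definition}\label{def:aff}
A \emph{grading} assigns a real number $\varphi(a,b)$ to each pair $a<b<a+1$ joined by a saddle connection, so that
\begin{itemize}
\item $\dev(b)-\dev(a)\in\RR_{>0}\,e^{\ii\pi\varphi(a,b)}$ and $\varphi(b,a+1)=\varphi(a,b)+1$;
\item for $a<b<c<a+1$, the angle at $a$ between saddle connections $ab$ and $ac$ is $\pi\,(\varphi(a,c)-\varphi(a,b))$.
\end{itemize}
A \emph{framed affine cone surface} is a developing map with a grading. They form the set $\Aff(\surf,\Delta)$.
\end{definition}

\begin{lemma}\label{lem:grad}
A grading exists, and is unique up to adding an even integer. For saddle connections with $c<a<d<b<c+1$ we have $\varphi(c,d)<\varphi(a,b)$.
\end{lemma}
\begin{proof}
Uniqueness holds since the graph of saddle connections is connected. The rules are consistent on the three sides of a triangle, because its angles sum to $\pi$. The dual graph of the lifted triangulation is a tree, so they define $\varphi$ on all edges.

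For $p\in\HH$, let $V_p\subset\QQ$ consist of the lifts of the cusps joined to $p$ by a straight segment with interior in $\HH$. These segments meet only at $p$, so their cyclic order at $p$ is that of $\Pi$. Hence there is a strictly increasing function $\theta_p\colon V_p\to\RR$, unique up to adding an even integer, with
\[
\dev(b)-\dev(p)\in\RR_{>0}\,e^{\ii\pi\theta_p(b)},\qquad\theta_p(b+1)=\theta_p(b)+2 .
\]
If $p$ lies in the triangle $a<b<c<a+1$, normalize it by
\[
\varphi(a,c)\le\theta_p(c)\le\varphi(b,c).
\]
The three vertices give the same normalization, since the prescribed intervals occur in increasing order. For $p$ on an edge $ab$, both adjacent triangles give $\theta_p(b)=\varphi(a,b)$.

Let $p$ move along a straight segment towards a cusp $b$. Within one triangle, $b$ either is a lifted vertex or lies between two consecutive ones. So $\theta_p(b)$ varies continuously. It is constant modulo $2$, and therefore constant.

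For a saddle connection $ab$ put $\varphi(a,b)=\theta_p(b)$, where $p$ is any interior point. Monotonicity gives $\theta_p(a+1)=\theta_p(b)+1$, which is the shift rule. The angle rule holds because $\pi\theta_p(b)$ is a continuous branch of the argument for $p$ in the triangles at $b$. For the last claim, take $p$ to be the intersection point and use $\theta_p(d)<\theta_p(b)$.
\end{proof}

For $\gamma\in\Gamma$, let $T_\gamma$ be the linear part of $A_\gamma$. For any lift $(T_\gamma,f)\in\GL$, the function $f^{-1}(\varphi(\gamma a,\gamma b))$ is again a grading. So there is a unique lift with
\begin{equation}\label{eq:hol}
\varphi(\gamma a,\gamma b)=f_\gamma(\varphi(a,b)).
\end{equation}
The homomorphism $\rho\colon\gamma\mapsto(T_\gamma,f_\gamma)$ is the \emph{holonomy} of the framed surface.

\section{$q$-Stability conditions via affine cone surfaces}\label{sec:main}

\subsection{From surfaces to stability conditions}
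Let $X$ be a framed affine cone surface with holonomy $\rho$. Put
\[
Z(M(a,b))=\dev(b)-\dev(a).
\]
Let $\sli(\varphi)$ be the extension closure of the objects $M(a,b)$ given by saddle connections with $\varphi(a,b)=\varphi$. For a single polygon, the next statement is the type $A$ case of \cite{HKK}.

\begin{proposition}\label{prop:Xi}
The data $\Xi(X)=(Z,\sli,\rho)$ form a $q$-stability condition. Its stable objects are the saddle connections. The stable factors of $M(a,b)$ are the segments of the geodesic from $a$ to $b$, graded as in \eqref{eq:Ai} below.
\end{proposition}
\begin{proof}
By (D2), the angle rule and Lemma~\ref{lem:grad}, a non-zero map between distinct graded saddle connections strictly increases the phase. This gives the vanishing axiom for $\sli$. Once the Harder--Narasimhan property is known, it also shows that the generators of $\sli(\varphi)$ are its simple objects. Equation \eqref{eq:q} follows from \eqref{eq:hol}.

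Let $a=x_0,x_1,\dots,x_k=b$ be the cusps along the geodesic. Write $x'$ for the lift of $x$ to $(b-1,b)$, and $x''$ for its lift to $(a,a+1)$. Call an interior vertex \emph{low} if $x''<b$, and \emph{high} otherwise. The geodesic is a simple path in a disc. So along it $x''$ increases on the low vertices and decreases on the high ones. It follows that the objects
\begin{equation}\label{eq:Ai}
A_i=M(x'_{i-1},x''_i),\qquad 1\le i\le k,
\end{equation}
are defined. It also follows that the angle at $x_i$, divided by $\pi$, equals
\[
1+\varphi(A_i)-\varphi(A_{i+1})\ \text{ if $x_i$ is low},\qquad
1-\varphi(A_i)+\varphi(A_{i+1})\ \text{ if $x_i$ is high}.
\]
Thus the phase weakly drops at low vertices and weakly rises at high ones.

We show by induction on $k$ that $M(a,b)$ is filtered by the $A_i$, in weakly decreasing order of phase. Take a maximal run of consecutive segments of largest phase. Its first vertex is not low and its last vertex is not high. So it contains a segment $A_i=M(c,d)$ that starts at $a$ or at a high vertex, and ends at $b$ or at a low vertex. This means that $c\le a<d\le b<c+1$. By (D3) there is a triangle
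\[
A_i\to M(a,b)\to M(a,c+1)\oplus M(d,b).
\]
The geodesics of the two summands are the parts of our geodesic before and after $A_i$. By the monotonicity above, \eqref{eq:Ai} gives their segments the same gradings as before. Apply the induction hypothesis to both summands and merge the two filtrations.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:bij}
The map $\Xi\colon\Aff(\surf,\Delta)\to\QStab(\surf,\Delta)$ is bijective.
\end{theorem}
\begin{proof}
Given $(\sigma,\rho)$, take a stable triangulation $\TT$ from Theorem~\ref{thm:tri}. By (D4) there is a function $z\colon\Pi\to\CC$ with $Z(M(a,b))=z(b)-z(a)$. By \eqref{eq:q} we have $z\circ\gamma=A_\gamma\circ z$, for an affine map $A_\gamma$ with linear part $T_\gamma$.

Choose compatible barycentric coordinates on the triangles of $\surf$, lift them, and extend $z$ affinely. By \eqref{eq:ang}, every triangle goes to a positively oriented plane triangle. So we obtain a developing map. The $\sigma$-phases of the edges obey the rules of Definition~\ref{def:aff}, so they extend to a grading. The resulting surface $X$ has holonomy $\rho$. By Lemma~\ref{lem:uni}, $\Xi(X)=(\sigma,\rho)$.

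Suppose next that $\Xi(X)=\Xi(X')$, and let $\TT$ be a triangulation of $X$. Its chords are stable, so they are saddle connections of $X'$ with disjoint interiors. They cut $X'$ into flat discs with three straight sides, that is, into plane triangles. The two surfaces have the same periods and the same phases. Hence $X=X'$.
\end{proof}

\subsection{Period maps}
For an arc system $\bA$, let $\U_\bA\subset\QStab(\surf,\Delta)$ be the subset where the chords of $\bA$ are stable.

\begin{lemma}\label{lem:open}
For a triangulation $\TT$, the set $\U_\TT$ is open.
\end{lemma}
\begin{proof}
We show that $\U_\TT$ is defined by the inequalities
\begin{equation}\label{eq:open}
\varphi^+(M(a,b))<\varphi^-(M(a,c))\qquad\text{for all triangles }a<b<c<a+1\text{ of }\TT.
\end{equation}
By \eqref{eq:q}, these amount to finitely many open conditions. They clearly hold on $\U_\TT$.

Conversely, assume \eqref{eq:open}. By Theorem~\ref{thm:bij} the stability condition comes from a surface, so $m$ is the geodesic distance. Suppose that the geodesic of an edge $M(a,c)$ has an interior vertex $x$. After shifting the edge we may assume $a<x<c$. Let $a<b<c$ be the triangle on this side of the edge.

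If $x<b$, then Lemma~\ref{lem:cross}(1) gives
\[
m(a,b)+m(x,c)\ge m(x,b)+m(a,c)=m(x,b)+m(a,x)+m(x,c).
\]
So $x$ lies on the geodesic of $ab$. This is also true if $x=b$. The geodesics of $ab$ and $ac$ then have the same first segment. By \eqref{eq:Ai}, the objects $M(a,b)$ and $M(a,c)$ have a common stable factor, contradicting \eqref{eq:open}.

If $x>b$, the same argument shows that $M(a,c)$ and $M(b,c)$ share their last segment. This contradicts \eqref{eq:open} for the triangle $c<a+1<b+1$.
\end{proof}

\begin{theorem}\label{thm:per}
The map $\QStab(\surf,\Delta)\to\Per$ is a local homeomorphism.
\end{theorem}
\begin{proof}
Let $X$ be a surface with triangulation $\TT$ and periods $(Z,\rho)$. For $(Z',\rho')$ near $(Z,\rho)$, the finitely many orbits of triangles stay positively oriented. So the construction in Theorem~\ref{thm:bij} gives a surface $X'$ triangulated by $\TT$, which we grade by continuity. On each generator of $\Gamma$, its holonomy differs from $\rho'$ by an even integer. By continuity this integer is zero. Thus $(Z',\rho')\mapsto\Xi(X')$ is a local section.

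We check that the section is continuous. Any object $E$ lies in $\D_F$, for the vertex set $F$ of some polygon of $\TT$. By Proposition~\ref{prop:Xi}, $\Xi(X')$ restricts to a stability condition on $\D_F\cong\D^b(A_{|F|-1})$. By Bridgeland's deformation theorem \cite[Thm.~1.2]{B}, the restriction of $\Xi(X)$ deforms continuously with $Z'$, and the edges remain stable. By Lemma~\ref{lem:uni}, this deformation is the restriction of $\Xi(X')$. So $\varphi^\pm(E)$ is continuous at $(Z,\rho)$. The same argument applies at every other point of the domain.

Finally, by Lemmas~\ref{lem:open} and~\ref{lem:uni}, every $q$-stability condition near $\Xi(X)$ lies on this section.
\end{proof}

Theorem~\ref{thm:1} follows from Proposition~\ref{prop:Xi} and Theorems~\ref{thm:bij} and~\ref{thm:per}. The topology on $\U_\TT$ is the one given by $\rho$ and by the periods and phases of the edges.

\part{Applications}\label{part:app}

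\section{Contractibility}\label{sec:con}

Let $G$ be $\GL$ or its subgroup $\CC$. Write $\QStab^G$ and $\U^G_\bA$ for the subspaces where $\rho(\Gamma)\subset G$. Let $\Fill$ be the poset of filling arc systems.

\subsection{Gluing polygons}
A \emph{flat $k$-gon} is a flat disc whose boundary consists of $k$ labelled straight sides, with arbitrary positive angles. It can be cut into triangles by straight diagonals, by the perimeter argument of Theorem~\ref{thm:tri}.

Let $\Pol_k$ be the space of flat $k$-gons with a developing map, up to translation, and a grading of the sides. The side vectors are local coordinates, so $\Pol_k$ is a complex manifold of dimension $k-1$. The Schwarz--Christoffel formula
\[
\dev'(z)=e^{\ii\pi c}\prod_{j=1}^k(z-x_j)^{\alpha_j-1}
\]
parametrizes it by the following data:
\begin{itemize}
\item a number $c\in\CC$;
\item angles $\alpha_j>0$ with $\sum\alpha_j=k-2$;
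\item real points $x_1<\dots<x_k$, of which $x_1,x_2,x_k$ are fixed.
\end{itemize}
This is a continuous bijection from a cell of the same dimension, hence a homeomorphism. So $\Pol_k$ is contractible.

\begin{proposition}\label{prop:U}
For $\bA\in\Fill$, the set $\U^G_\bA$ is open in $\QStab^G$ and contractible. It is a manifold of the dimension stated in Theorem~\ref{thm:2}.
\end{proposition}
\begin{proof}
For a surface in $\U_\bA$, the faces of $\bA$ are flat polygons. So $\U_\bA$ is the union of the $\U_\TT$ with $\TT\supset\bA$, which is open by Lemma~\ref{lem:open}.

Suppose that $\bA$ has $e$ arcs and $f$ faces on $\surf$, and that the faces have $k_1,\dots,k_f$ sides. Choose a spanning tree of the dual graph, and lift the faces to $\HH$ so that they are adjacent along it. The side pairings of the remaining arcs freely generate $\pi_1(\surf\setminus\Delta)$. Choose lifts of them to $\Gamma$, and choose a graded representative of each side, compatibly with the pairings. By Theorem~\ref{thm:1}, a point of $\U^G_\bA$ is the same as the following data:
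\begin{itemize}
\item[(a)] a point of $\prod_j\Pol_{k_j}$;
\item[(b)] for each arc, an element of $G$ that carries the period and phase of one of its two sides to those of the other.
\end{itemize}
The elements in (b) are required to be trivial on the arcs of the tree.

The group $G^{f-1}$ acts on the data by moving all polygons but the first. Each orbit has exactly one point that satisfies the condition on the tree. So the space of all data (a), (b) is homeomorphic to $\U^G_\bA\times G^{f-1}$.

The group $G$ acts transitively on pairs consisting of a non-zero vector and a phase for it. The stabilizer $H$ is trivial for $G=\CC$, and is homeomorphic to $\RR\times\RR_{>0}$ for $G=\GL$. Hence the space of all data is a fibre bundle over $\prod_j\Pol_{k_j}$ with fibre $H^e$. It is contractible, and so is its retract $\U^G_\bA$.

Attaching the polygons one at a time along the tree shows that $\U^G_\bA$ is a manifold. Recall that $\sum k_j=2e$ and $e-f=2g-2+n$. For $G=\CC$ the side vectors give holomorphic coordinates, and the complex dimension is
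\[
\sum_j(k_j-1)-(f-1)=4g+2n-3.
\]
For $G=\GL$ the real dimension is $\sum_j(2k_j-2)+2e-4(f-1)=12g+6n-8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}
We use two known results.
\begin{itemize}
\item The open simplices of the arc complex given by filling systems form a space homeomorphic to $\mathcal{T}_{g,n}\times\RR^{n-1}$ \cite[\S1]{Har}. This space retracts onto the order complex of $\Fill$. So $\Fill$ is contractible.
\item Let $(U_\alpha)$ be a diagram of open subsets of a space $Y$, indexed by a poset. Suppose that for each $y\in Y$ the subposet $\{\alpha\mid y\in U_\alpha\}$ is contractible. Then $\operatorname{hocolim}U_\alpha\to Y$ is a weak equivalence \cite[Thm.~A.3.1]{L}.
\end{itemize}
Consider the open sets $\U^G_\bA$, indexed by $\Fill^{\mathrm{op}}$. The subposet attached to $(\sigma,\rho)$ consists of the filling systems of $\sigma$-stable chords. By Corollary~\ref{cor:r} it is a retract of $\Fill$, so it is contractible. (For half-translation surfaces, $r_\sigma$ is the straightening of arcs used in \cite{MT}.) With Proposition~\ref{prop:U} we obtain weak equivalences
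\[
\QStab^G\;\longleftarrow\;\operatorname*{hocolim}_{\bA}\,\U^G_\bA\;\longrightarrow\;|\Fill|.
\]
So $\QStab^G$ is weakly contractible. It is Hausdorff and is covered by the countably many manifolds $\U_\bA^G$. Hence it is a contractible manifold. \qed

\section{Teichm\"uller spaces and twisted periods}\label{sec:T}

\subsection{Flat cone metrics}
For $p\in\Delta$ choose a lift $a\in\QQ$. The \emph{loop at $p$} is the generator $\gamma_p$ of the stabilizer of $a$ in $\Gamma$ that moves the points of $(a,a+1)$ upwards.

Suppose that $\rho(\Gamma)\subset\RR$. Then the maps $A_\gamma$ are isometries, so the metric descends to a flat metric on $\surf$ with cone points at $\Delta$. For an edge $ab$, the cone angle at $p$ is
\[
\pi\big(\varphi(a,\gamma_pb)-\varphi(a,b)\big)=\pi\rho(\gamma_p)=\pi s_p .
\]
Thus the local form at $p$ is $z^{s_p-2}dz^2$. For $s_p>2$ this is an $s_p$-simple zero in the sense of \cite{IQ2}.

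\begin{proof}[Proof of Theorem~\ref{thm:3}]
Every flat cone metric on $(\surf,\Delta)$ has a geodesic triangulation with vertex set $\Delta$ \cite[\S3]{Th}. The choices of scale, developing map and grading form a torsor under $\CC$. So by Theorem~\ref{thm:1}, $\QStab_{\mathbf{s}}/\CC$ is the space of flat metrics with cone angles $\pi s_p$, up to isotopy and scale.

By Troyanov's theorem \cite{Tr}, each conformal class contains exactly one such metric up to scale. The resulting bijection with $\mathcal{T}_{g,n}$ is a homeomorphism \cite{V}.

Let $g=0$. Then $\tau$ and the $\gamma_p$ generate the abelianization of $\Gamma$, so $\mathbf{s}$ determines $\rho$. By Theorem~\ref{thm:per}, $\QStab_{\mathbf{s}}$ is a complex manifold, modelled on the vector space of $\rho$-equivariant central charges. For marked points $z_p\in\CC$, the developing map is
\[
\dev=c\int\prod_{p\in\Delta}(z-z_p)^{s_p/2-1}\,dz .
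\]
Its periods are holomorphic in $c$ and the $z_p$. So the homeomorphism is biholomorphic.
\end{proof}

A mapping class lifts to an order automorphism of $\QQ$ that normalizes $\Gamma$, and hence to an auto-equivalence of $\D$. The lift is unique up to $\Gamma$, which acts trivially on $\QStab_{\mathbf{s}}/\CC$. So the quotient of $\QStab_{\mathbf{s}}/\CC$ by the lifts of pure mapping classes is the moduli space $\mathcal{M}_{g,n}$. For $g>0$, the loci where $\rho$ is constant are the level sets of the holonomy, which define Veech's foliation \cite{V}.

\subsection{Examples}

\begin{example}[$k$-differentials]
The form $(d\dev)^k$ descends to $\surf$ exactly when $\rho(\Gamma)\subset\frac{2}{k}\ZZ$. Its order at $p$ is then $\mu_p=k(s_p-2)/2>-k$. Fix such orders $\mu_p$, and take the $q$-stability conditions with these parameters. Their quotient by the pure mapping class group and by $\frac2k\ZZ\subset\CC$ is the stratum of $k$-differentials of type $(\mu_p)$.
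\end{example}

\begin{example}[Ball quotients]
Let $g=0$ and $0<s_p<2$. Then $\QStab_{\mathbf{s}}/\CC$ is the universal cover of Thurston's space of shapes of polyhedra with labelled vertices. The area is a Hermitian form of signature $(1,n-3)$ on central charges \cite{Th}. The pure mapping classes act on central charges by the hypergeometric monodromy with weights $1-s_p/2$. For the weights $\frac1{12}(3,3,3,3,5,7)$, the image is a non-arithmetic lattice in $\operatorname{PU}(1,3)$ \cite{DM}.
\end{example}

\begin{example}[Billiards]
The double of a plane polygon is a flat cone sphere. So every polygon, whether its angles are rational or not, defines a $q$-stability condition on $\D$. Its stable objects are the graded lifts of the billiard trajectories that join two corners.
\end{example}

\end{document}
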